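\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\defs}{\stackrel{\mathrm{def}}{=}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Tam}{\mathcal{T}}
\newcommand{\JW}{{}^{J}W}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Rows}{\mathcal{R}}
\newcommand{\Codes}{\mathcal{C}_{\Rows}}
\newcommand{\code}{\mathrm{code}_{\Rows}}
\newcommand{\comp}{\leq_{\mathsf{comp}}}
\newcommand{\proj}{\pi^{\downarrow}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\wo}{\mathbf{w}_{\circ}}
\newcommand{\eps}{\varepsilon}

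\title[A consecutive Lehmer code for finite Coxeter groups]{A Consecutive Lehmer Code for Parabolic Quotients of Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, M\"uhle and Novelli realized the parabolic Tamari lattices of the symmetric group as componentwise orders on consecutive Lehmer codes. We extend their theorem to every parabolic quotient of every finite Coxeter group and to every Coxeter element, with codes of the least possible length. We prove uniformly that the parabolic aligned elements form a lattice quotient of the weak order, and that this lattice is the flip poset of a subword complex. We deduce that, in the coincidental types, it has as many elements as there are parabolic nonnesting partitions. This settles two conjectures of M\"uhle and Williams.
\end{abstract}

\maketitle

\section{Introduction}

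The \defn{Lehmer code} of a permutation $w$ records, for each position $i$, how many later entries are smaller than $w(i)$. Bj\"orner and Wachs stop this count at the first larger entry \cite[Section~9]{BW}. The resulting tuples are in bijection with the $231$-avoiding permutations, and under the componentwise order $\comp$ they form the \defn{Tamari lattice}.

We are concerned with two generalizations of this lattice. Reading's \defn{Cambrian lattices} are attached to a finite Coxeter system $(W,S)$ and a Coxeter element $c$ \cite{RCamb,RSort}. The \defn{parabolic Tamari lattices} $\Tam_{\alpha}$ of M\"uhle and Williams are attached to the parabolic quotient of $\Sym_{n}$ given by a composition $\alpha$ of $n$ \cite{MW}. Fang, M\"uhle and Novelli found a consecutive Lehmer code for this quotient, described its image by three families of inequalities, and proved that the componentwise order on the image is $\Tam_{\alpha}$ \cite[Theorem~1.1]{FMN}.

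M\"uhle and Williams also proposed a common generalization. For every $J\subseteq S$ and every $c$, they defined the \defn{aligned} elements of the parabolic quotient of $W$ with respect to $J$. We write $\Tam(W,J,c)$ for the weak order on these elements. Our first main result extends the theorem of Fang, M\"uhle and Novelli to all these posets. The code depends on a partition $\Rows$ of the possible inversions into \defn{rows} (Definition~\ref{def:code}), and its image $\Codes$ is again given by three conditions (Definition~\ref{def:codes}).

\begin{theorem}\label{thm:code}
For every finite Coxeter system $(W,S)$, every $J\subseteq S$, every Coxeter element $c$ and every row system $\Rows$, the map $\code$ is an isomorphism
\[
\Tam(W,J,c)\cong(\Codes,\comp).
\]
For a suitable $\Rows$, the length of the code is the order dimension of $\Tam(W,J,c)$. This length is at most $|S|$ in types $A$, $B$ and $D$. For the quotient of $\Sym_{n}$ given by $\alpha$ it is $n-\max_{i}\alpha_{i}$, whatever $c$ is.
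\end{theorem}

The code of \cite{FMN} is the case $W=\Sym_{n}$, $c=s_{1}s_{2}\cdots s_{n-1}$, with the inversions $(i,k)$ grouped according to $i$; see Remark~\ref{rem:fmn}.

The main obstacle is that $\Tam(W,J,c)$ was not known to be a lattice. That it is a lattice quotient of the weak order is \cite[Conjecture~35]{MW}. To our knowledge, the families settled so far are $J=\emptyset$ \cite{RSort}, and the linear Coxeter element in type $A$ \cite{MW} and in type $B$ \cite{FMNB}. We prove the conjecture in full.

\begin{theorem}\label{thm:lattice}
The fibers of $\code$ are the classes of a lattice congruence of the weak order on the parabolic quotient, and their least elements are the aligned elements. In particular, $\Tam(W,J,c)$ is a quotient lattice of this weak order. It is congruence uniform and trim.
\end{theorem}

The code was used in \cite{FMN} to reprove the result of \cite{CFM} that $\Tam_{\alpha}$ is a $\nu$-Tamari lattice, and $\nu$-Tamari lattices are flip posets of subword complexes \cite{CPS}. In this form, the isomorphism also holds in general. Let $\omega$ be the longest element of the parabolic quotient, and let $\wo$ be the $c$-sorting word of the longest element of $W$.

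\begin{theorem}\label{thm:flip}
$\Tam(W,J,c)$ is isomorphic to the increasing flip poset of the subword complex of the word $c\wo$ and the element $\omega$.
\end{theorem}

As a consequence we obtain the enumerative conjecture \cite[Conjecture~41]{MW}.

\begin{theorem}\label{thm:count}
For all $W$, $J$ and $c$, the aligned elements, the parabolic noncrossing partitions and the facets of this subword complex are equinumerous. If $W$ has type $A_{n}$, $B_{n}$, $H_{3}$ or $I_{2}(m)$, then they are also equinumerous with the parabolic nonnesting partitions.
\end{theorem}

It is observed in \cite{MW} that the last assertion does not extend to all types. Our tool is a $q$-deformation of the roots, which attaches a Laurent polynomial with nonnegative coefficients to each cover relation. An element turns out to be aligned exactly when all its lower covers carry monomials. Only the statements that name a type are proved case by case.

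Let us mention the closest recent work. Berggren and Chenevi\`ere announced componentwise realizations of all framing lattices, which include the $\nu$-Tamari lattices and the Cambrian lattices of type $A$ \cite{BC}. Segovia expressed the order dimension of a semidistributive extremal lattice as a chromatic number, and determined it for $\Tam_{\alpha}$ \cite{Seg}. Once the lattice structure is established, the optimality in Theorem~\ref{thm:code} is an instance of his theorem. We do not evaluate this chromatic number in the exceptional types. Bergeron, Cartier, Ceballos and Pilaud obtained quotients of weak order intervals from pipe dreams, and conjectured that every alternating word yields a lattice congruence \cite{BCCP}. The proof of Theorem~\ref{thm:flip} confirms this for the pair $(c\wo,\omega)$.

\medskip

Section~\ref{sec:basics} collects the definitions. In Section~\ref{sec:weights} we introduce the weights and construct the congruence. In Section~\ref{sec:code} we define the code and prove Theorem~\ref{thm:lattice} and the general part of Theorem~\ref{thm:code}. Theorem~\ref{thm:flip} is proved in Section~\ref{sec:flip}. Section~\ref{sec:types} treats the individual types and completes the proofs of Theorems~\ref{thm:code} and~\ref{thm:count}.

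\section{Parabolic quotients and aligned elements}\label{sec:basics}

Throughout, $(W,S)$ is a finite Coxeter system, $J\subseteq S$, and $c$ is a Coxeter element with a fixed reduced word. We write $[n]\defs\{1,2,\ldots,n\}$.

\subsection{Parabolic quotients}

Let $\Phi=\Phi^{+}\sqcup\Phi^{-}$ be the root system of $W$ in the Euclidean space $V$. The simple roots satisfy $(\alpha_{s},\alpha_{s})=2$ and $(\alpha_{s},\alpha_{t})=-\kappa_{st}$ for $s\neq t$, where $\kappa_{st}\defs 2\cos(\pi/m_{st})$. We call $s$ and $t$ \defn{neighbors} if $\kappa_{st}>0$.

The \defn{inversion set} of $x\in W$ is $\Inv(x)\defs\Phi^{+}\cap x\Phi^{-}$, and the (right) \defn{weak order} $\leq$ is inclusion of inversion sets. The articles \cite{FMN,FMNB,MW} use the left weak order; one passes to it by inverting elements and reversing words. An \defn{edge} is a cover relation $x\lessdot xs$, and its \defn{root} is $x\alpha_{s}$. It is an \defn{upper} edge of $x$ and a \defn{lower} edge of $xs$. The roots of the lower edges of an element are its \defn{cover roots}.

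Let $\Phi_{J}$ be the root system of the subgroup $W_{J}$ generated by $J$. The \defn{parabolic quotient}
\[
\JW\defs\{x\in W\mid\Inv(x)\cap\Phi_{J}=\emptyset\}
\]
is an interval $[1,\omega]$, where $\Inv(\omega)=\Phi^{+}\setminus\Phi_{J}$. By Deodhar's lemma, an edge that leads out of $\JW$ has root $\alpha_{t}$ for some $t\in J$.

\subsection{The weak order}

A \defn{polygon} is a coset $xW_{\{s,t\}}$ with $s\neq t$, where we take $x$ minimal. It consists of two chains, its \defn{sides}, each with $m=m_{st}$ edges. The first and last edges of a side are \defn{outer}, and the others are \defn{inner}. Any two edges with a common endpoint lie in a polygon. The $k$-th edge on the side starting with $x\lessdot xs$ has root
\[
\theta_{k}\,x\alpha_{s}+\theta_{k-1}\,x\alpha_{t},\qquad\text{where }\theta_{k}\defs\frac{\sin(k\pi/m)}{\sin(\pi/m)}.
\]
These are all the positive roots in the plane that they span. We have $\theta_{k}\geq1$ for $0<k<m$, and $\theta_{k-1}+\theta_{k+1}=\kappa_{st}\theta_{k}$.

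In each polygon contained in $\JW$, we declare the first edge of either side \defn{parallel} to the last edge of the other side. We extend this to an equivalence relation on the edges of $\JW$. Parallel edges have the same root. The parallel classes are the combinatorial form of Reading's shards.

The lattice $\JW$ is polygonal and congruence uniform, hence semidistributive \cite{CLM,RReg}. We use the following standard consequences; see \cite{Bar,RReg}.

\begin{enumerate}[(W1)]
\item Let $e=(x\lessdot y)$ be an edge of $\JW$ with root $\gamma$. There is a least element $j(e)\leq y$ that has $\gamma$ as an inversion, and a greatest element $m(e)\geq x$ of $\JW$ that does not. Both depend only on the parallel class of $e$. The element $j=j(e)$ has a unique lower edge $j_{*}\lessdot j$, the element $m=m(e)$ has a unique upper edge $m\lessdot m^{*}$ in $\JW$, and these edges are parallel to $e$. Each element of $\JW$ is the join of the $j(e)$ over its lower edges, and the meet of the $m(e)$ over its upper edges in $\JW$.
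\item Let $Z$ be a union of parallel classes. Suppose that, whenever a polygon of $\JW$ has an outer edge in $Z$, all its inner edges are in $Z$. Then $Z$ is the set of edges contracted by a lattice congruence of $\JW$. An element is least in its class if, and only if, it has no lower edge in $Z$. The projection onto these least elements preserves order, and they form a poset isomorphic to the quotient lattice.
\end{enumerate}

\subsection{Aligned elements}

Let $\sigma(p)$ be the letter at position $p$ of the word $c^{\infty}=ccc\cdots$. The \defn{$c$-sorting word} of an element is its lexicographically first reduced subword of $c^{\infty}$. Let $p_{1}<\cdots<p_{N}$ be the positions of the $c$-sorting word of $\omega$. We put $y_{0}\defs1$ and, for $a\in[N]$,
\[
\sigma_{a}\defs\sigma(p_{a}),\qquad y_{a}\defs\sigma_{1}\cdots\sigma_{a},\qquad e_{a}\defs(y_{a-1}\lessdot y_{a}).
\]
Let $\beta_{a}$ be the root of $e_{a}$, and let $j_{a}\defs j(e_{a})$ and $m_{a}\defs m(e_{a})$. Then $\Inv(\omega)=\{\beta_{1},\ldots,\beta_{N}\}$. If $\beta_{d}$ is a positive combination of $\beta_{a}$ and $\beta_{b}$, then $d$ lies between $a$ and $b$.

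\begin{definition}[\cite{MW}]\label{def:aligned}
An edge $x\lessdot y$ of $\JW$ with root $\beta_{d}$ is \defn{aligned} if $\beta_{a}\in\Inv(y)$ whenever $a<d<b$ and $\beta_{d}\in\RR_{>0}\beta_{a}+\RR_{>0}\beta_{b}$. An element of $\JW$ is \defn{aligned} if all its lower edges are.
\end{definition}

\begin{remark}
With a crystallographic root system, it is equivalent to allow only integer coefficients, as is done in \cite{FMNB}. Indeed, the condition is automatic in a plane that meets $\Phi_{J}$. In any other plane it reduces to the case where $\beta_{a}$ and $\beta_{b}$ are the two extreme positive roots.
\end{remark}

\begin{lemma}\label{lem:shard}
An edge $e$ of $\JW$ with root $\beta_{d}$ is aligned if, and only if, it is parallel to $e_{d}$. If it is not, then there is a polygon in $\JW$ whose first edges have roots $\beta_{a}$ and $\beta_{b}$, with $a<d<b$, such that $e$ is parallel to an inner edge on the side starting with $\beta_{b}$.
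\end{lemma}

\begin{proof}
The edge $e_{d}$ is aligned. Passing to a parallel edge across a polygon changes only inversions in a plane in which $\beta_{d}$ is extreme. A root $\beta_{a}$ as in Definition~\ref{def:aligned} lies in no such plane. Hence all edges parallel to $e_{d}$ are aligned.

Now suppose that $e$ is not parallel to $e_{d}$. Identify elements, edges and polygons with the faces of codimension $0$, $1$ and $2$ of the Coxeter arrangement. Those of $\JW$ are the faces in the convex cone $K=\{v\mid(v,\alpha_{t})>0\text{ for }t\in J\}$. A generic segment from the face $e$ to the face $e_{d}$ lies in $K\cap\beta_{d}^{\perp}$. It gives a sequence of edges with root $\beta_{d}$, in which consecutive edges lie on opposite sides of a polygon of $\JW$.

In at least one of these polygons the two edges are inner. Take the first such polygon, and let $\beta_{a},\beta_{b}$ with $a<d<b$ be the roots of its first edges. The segment crosses $\beta_{a}^{\perp}$ here and nowhere else. Since $\beta_{a}\in\Inv(y_{d})$, the root $\beta_{a}$ is not an inversion before this crossing. So $e$ is not aligned, and we enter the polygon on the side starting with $\beta_{b}$.
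\end{proof}

\section{Weights of edges and a lattice congruence}\label{sec:weights}

\subsection{Deformed roots}

Let $\hat V\defs\RR[q,q^{-1}]\otimes V$. A vector is \defn{positive} if its coordinates in the real basis $\{q^{k}\alpha_{s}\}$ are nonnegative. We define a Hermitian form on $\hat V$, semilinear with respect to $q\mapsto q^{-1}$ in the first argument, by
\[
\langle\alpha_{s},\alpha_{s}\rangle\defs q+q^{-1},\qquad\langle\alpha_{s},\alpha_{t}\rangle\defs-\kappa_{st}\quad(s\neq t).
\]
The operators $T_{s}v\defs v-q\langle\alpha_{s},v\rangle\alpha_{s}$ preserve this form. Explicitly,
\begin{equation}\label{eq:T}
T_{s}\alpha_{s}=-q^{2}\alpha_{s},\qquad T_{s}\alpha_{t}=\alpha_{t}+\kappa_{st}\,q\,\alpha_{s}\quad(t\neq s),
\end{equation}
and $T_{s}^{-1}$ is given by the same formulas with $q^{-1}$ in place of $q$. Up to normalization, this is the reflection representation of the Hecke algebra \cite{CIK}, also known as the generalized Burau representation. The $T_{s}$ satisfy the braid relations, so that $T_{x}$ can be defined from any reduced word for $x$.

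The \defn{$q$-root} of an edge $e=(x\lessdot xs)$ of $W$ is $r(e)\defs T_{x}\alpha_{s}$. At $q=1$ it is the root of $e$. Consider a polygon with first edges $e$ and $e'$. By \eqref{eq:T} and induction on $k$, the $k$-th edge on the side of $e$ has $q$-root
\begin{equation}\label{eq:polygon}
q^{k-1}\rho_{k},\qquad\text{where }\rho_{k}\defs\theta_{k}\,r(e)+\theta_{k-1}\,q^{-1}r(e').
\end{equation}
The case $k=m$ shows that the $q$-roots of parallel edges agree up to a power of $q$.

\begin{lemma}\label{lem:positive}
Every $q$-root is positive. If $x\in\JW$ and $t\in J$, then $T_{x}^{-1}\alpha_{t}$ is positive.
\end{lemma}

\begin{proof}
If $x\neq1$, then $x\lessdot xs$ and a lower edge of $x$ lie in a polygon whose first edges start strictly below $x$. So the first claim follows from \eqref{eq:polygon} by induction on $\ell(x)$. For the second claim, apply the first to $x^{-1}\lessdot x^{-1}t$ and replace $q$ by $q^{-1}$.
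\end{proof}

\subsection{Weights}

Since the Coxeter diagram is a forest, there is a map $h\colon S\to\mathbb{Z}$ such that $h(t)=h(s)+1$ whenever $s$ and $t$ are neighbors and $s$ precedes $t$ in $c$. If $p$ is the $k$-th occurrence of $s$ in $c^{\infty}$, then its \defn{time} is $\tau(p)\defs h(s)+2(k-1)$. While we read $c^{\infty}$, the \defn{clock} of $s$ is the time of its first unread occurrence. By the choice of $h$:
\begin{equation}\label{eq:clock}
\text{when position $p$ is read, every neighbor of $\sigma(p)$ has clock $\tau(p)+1$.}
\end{equation}
It is known that $\wo$ consists of the first $\phi(s)$ occurrences of each letter $s$, for certain numbers $\phi(s)$, and that it is a prefix of $c^{\infty}$ up to commutations \cite{Spe,CLS}. The same then holds for $Q\defs c\wo$, with $\phi(s)+1$ occurrences. We regard both words as subwords of $c^{\infty}$. Property \eqref{eq:clock} remains true when we read either of them.

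Let $\Lambda\colon\hat V\to\RR[q,q^{-1}]$ be the $\RR[q,q^{-1}]$-linear map with $\Lambda(\alpha_{s})=q^{h(s)}$ for $s\notin J$ and $\Lambda(\alpha_{s})=0$ for $s\in J$.

\begin{definition}
The \defn{weight} of an edge $e$ is $f(e)\defs\Lambda(r(e))$. An edge $e$ of $\JW$ is \defn{pure} if $f(e)\in\RR q^{\delta}$ for some $\delta$. In this case we put $\hat r(e)\defs q^{-\delta}r(e)$.
\end{definition}

By Lemma~\ref{lem:positive}, weights have nonnegative coefficients, and edges of $\JW$ have nonzero weight. Purity and $\hat r$ depend only on the parallel class. Since no cancellation can occur in \eqref{eq:polygon}, we obtain the following.

\begin{lemma}\label{lem:polygon}
Let $e,e'$ be the first edges of a polygon $xW_{\{s,t\}}$ in $\JW$. An inner edge on the side of $e$ is pure if, and only if, $e$ and $e'$ are pure and $\deg f(e')=\deg f(e)+1$. Whenever $e$ and $e'$ are pure, we have
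\[
\langle\hat r(e),\hat r(e')\rangle=-\kappa_{st}\,q^{\deg f(e)-\deg f(e')}.
\]
\end{lemma}

We call $v_{s}=\Lambda(T_{x}\alpha_{s})$ the \defn{value} of $s$ at $x$. Passing from $x$ to $xs>x$ changes the values by
\begin{equation}\label{eq:game}
v_{s}\mapsto-q^{2}v_{s},\qquad v_{t}\mapsto v_{t}+\kappa_{st}\,q\,v_{s}\quad(t\neq s).
\end{equation}

\begin{lemma}\label{lem:sorting}
For $a\in[N]$, the position $p_{a}$ belongs to $\wo$, and $f(e_{a})\in\RR q^{\tau(p_{a})}$. The value of $s$ at $\omega$ lies in $\RR q^{h(s)+2\phi(s)}$.
\end{lemma}

\begin{proof}
The sorting word is found greedily: if $y$ is the product of the letters retained so far, then the next letter $s$ is retained exactly when $y\alpha_{s}\in\Inv(\omega)$. Commutations do not affect these decisions, so we may read $\wo$ first. Let $g$ be the product of all the letters read so far. We claim that $g\in W_{J}y$, and that the value of each $t$ at $y$ lies in $\RR q^{\mathrm{clock}(t)}$.

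This holds at the start. Let $s$ be the next letter of $\wo$. Then $g\alpha_{s}\in\Phi^{+}$. As $W_{J}$ preserves $\Phi_{J}$ and $\Phi^{+}\setminus\Phi_{J}$, the root $y\alpha_{s}$ lies in one of these two sets. In the second case $s$ is retained, and the claim persists by \eqref{eq:clock} and \eqref{eq:game}. In the first case $s$ is skipped and $gs\in W_{J}g$. The value of $s$ then vanishes at $q=1$, so it is zero, and advancing the clock of $s$ does no harm.

At the end $y\in W_{J}w_{\circ}$, so that $y=\omega$. All the assertions follow.
\end{proof}

\subsection{Pure edges are the aligned edges}

For a position $p$, put $\ha_{p}\defs q^{-\tau(p)}\alpha_{\sigma(p)}$, and let $[v]_{p}$ be the coefficient of $\ha_{p}$ in $v\in\hat V$. Let $V_{\geq p}$ be the real span of the $\ha_{p'}$ with $p'\geq p$, and define $V_{>p}$, $V_{\leq p}$ and $V_{<p}$ likewise. Let $E(u,v)$ be the coefficient of $q^{1}$ in $\langle u,v\rangle$.

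\begin{lemma}\label{lem:form}
Let $p$ be a position and $s=\sigma(p)$.
\begin{enumerate}[\rm (i)]
\item $T_{s}V_{>p}\subseteq V_{\geq p}$ and $T_{s}^{-1}V_{<p}\subseteq V_{\leq p}$.
\item $E(\ha_{p},v)=[v]_{p}$ for $v\in V_{\geq p}$.
\item $E(v,\ha_{p})=[v]_{p}-[T_{s}v]_{p}$ for all $v\in\hat V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p'>p$. By \eqref{eq:T} and \eqref{eq:clock}, $T_{s}\ha_{p'}$ is a real combination of $\ha_{p'}$ and $\ha_{p''}$, where $p''\geq p$ is the last occurrence of $s$ before $p'$. This and the mirror argument give (i). Moreover, $\langle\ha_{p},\ha_{p'}\rangle$ involves only negative powers of $q$, while $\langle\ha_{p},\ha_{p}\rangle=q+q^{-1}$. This gives (ii). Finally, $v-T_{s}v=q\langle\ha_{p},v\rangle\ha_{p}$, and the constant term of $q\langle\ha_{p},v\rangle$ is $E(v,\ha_{p})$.
\end{proof}

By Lemma~\ref{lem:sorting}, we have $\hb_{a}\defs\hat r(e_{a})=T_{y_{a-1}}\ha_{p_{a}}$. For $a\leq b$ we define
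\[
H(a,b)\defs E(\hb_{a},\hb_{b}).
\]

\begin{lemma}\label{lem:H}
For $a\leq b$ we have $T_{y_{a-1}}^{-1}\hb_{b}\in V_{\geq p_{a}}$ and
\begin{equation}\label{eq:H}
H(a,b)=\bigl[T_{y_{a-1}}^{-1}\hb_{b}\bigr]_{p_{a}}=\bigl[-q^{2}T_{y_{b}}^{-1}\hb_{a}\bigr]_{p_{b}}\geq0.
\end{equation}
Moreover, $H(a,a)=1$, and for $a<b$ we have
\begin{equation}\label{eq:knit}
H(a,b)=\sum_{\tau(p_{d})=\tau(p_{b})-1}\kappa_{\sigma_{d}\sigma_{b}}H(a,d)\;-\sum_{\substack{\tau(p_{d})=\tau(p_{b})-2\\ \sigma_{d}=\sigma_{b}}}H(a,d),
\end{equation}
where both sums are restricted to $a\leq d<b$.
\end{lemma}

\begin{proof}
The vector $T_{y_{a-1}}^{-1}\hb_{b}=T_{\sigma_{a}}\cdots T_{\sigma_{b-1}}\ha_{p_{b}}$ is positive by Lemma~\ref{lem:positive}, and it lies in $V_{\geq p_{a}}$ by Lemma~\ref{lem:form}(i). Lemma~\ref{lem:form}(ii) now gives the first formula and the inequality.

The operator $-q^{2}T_{y_{b}}^{-1}$ preserves the form. It sends $\hb_{b}$ to $\ha_{p_{b}}$, and $\hb_{a}$ to $v=T_{\sigma_{b}}^{-1}\cdots T_{\sigma_{a+1}}^{-1}\ha_{p_{a}}$. For $a<b$ we have $T_{\sigma_{b}}v\in V_{<p_{b}}$, so Lemma~\ref{lem:form}(iii) gives the second formula. The case $a=b$ is clear.

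Finally, telescoping gives
\[
\hb_{b}=T_{y_{a-1}}\ha_{p_{b}}-\sum_{a\leq d<b}q\langle\ha_{p_{d}},\ha_{p_{b}}\rangle\,\hb_{d}.
\]
Apply $T_{y_{a-1}}^{-1}$ and take the coefficient of $\ha_{p_{a}}$. The scalars in the sum have degree at most $0$, and only their constant terms contribute. This yields \eqref{eq:knit}.
\end{proof}

\begin{remark}
Recursion \eqref{eq:knit} is the knitting algorithm of Auslander--Reiten theory, with the skipped positions deleted. The form $E$ is modeled on the Euler form for graded modules over a preprojective algebra; see \cite{DIRRT} for the relation between these algebras and the weak order. No representation theory is used below.
\end{remark}

\begin{proposition}\label{prop:pure}
An edge of $\JW$ is pure if, and only if, it is aligned.
\end{proposition}

\begin{proof}
Aligned edges are pure by Lemmas~\ref{lem:shard} and~\ref{lem:sorting}. Suppose that some pure edge is not aligned, and choose one whose root $\beta_{d}$ has least height (sum of coordinates). Take the polygon provided by Lemma~\ref{lem:shard}. Let $e$ and $e'$ be its first edges, with roots $\beta_{b}$ and $\beta_{a}$ respectively, where $a<b$.

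The side of $e$ has a pure inner edge. By Lemma~\ref{lem:polygon}, both $e$ and $e'$ are pure, and $\langle\hat r(e'),\hat r(e)\rangle=-\kappa q$ for some $\kappa>0$. The roots $\beta_{a}$ and $\beta_{b}$ have smaller height than $\beta_{d}$, so $e$ and $e'$ are aligned. Thus $\hat r(e)=\hb_{b}$ and $\hat r(e')=\hb_{a}$. We obtain $H(a,b)=-\kappa<0$, contradicting \eqref{eq:H}.
\end{proof}

\begin{proposition}\label{prop:congruence}
The edges of $\JW$ that are not pure are the edges contracted by a lattice congruence. The least elements of its classes are the aligned elements.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:polygon}, these edges satisfy the hypothesis of (W2). Now apply Proposition~\ref{prop:pure}.
\end{proof}

We write $\proj(x)$ for the least element in the class of $x$. It is the greatest aligned element below $x$. The elements $j_{a}$ and $y_{a}$ are aligned, and by (W1) every aligned element is a join of some of the $j_{a}$.

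\section{A generalized Lehmer code for $\JW$}\label{sec:code}

\subsection{Encoding the elements of $\JW$}

For $a,b\in[N]$ we write $a\to b$ if $a\leq b$ and $H(a,b)>0$. Two indices are \defn{independent} if neither $a\to b$ nor $b\to a$ holds, and a set is independent if its elements are pairwise independent. We write $a\trianglelefteq b$ if $d\to a$ implies $d\to b$ for all $d$. By \eqref{eq:knit}, these relations are computed from the sorting word alone.

\begin{definition}\label{def:code}
An element $x\in\JW$ \defn{sees} $b\in[N]$ if $\beta_{a}\in\Inv(x)$ for all $a\trianglelefteq b$. A \defn{row system} is a partition $\Rows=(R_{1},\ldots,R_{r})$ of $[N]$ such that $a\to b$ whenever $a<b$ lie in the same part. The $k$-th smallest element of $R_{i}$ has \defn{rank} $k$. We define
\[
\code(x)\defs(z_{1},\ldots,z_{r}),
\]
where $z_{i}$ is the largest rank of an element of $R_{i}$ seen by $x$, or $0$ if there is none.
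\end{definition}

Row systems exist, since we may take singletons. To describe the image, let $\mathbf z=(z_{1},\ldots,z_{r})$ be an integer tuple and let $a\in R_{i}$ have rank $k$. We say that $\mathbf z$ \defn{marks} $a$ if $z_{i}=k$, and \defn{reaches} $a$ if $z_{i}\geq k$. We say that $\mathbf z$ \defn{sees} $b$ if it reaches every $a\trianglelefteq b$.

\begin{definition}\label{def:codes}
Let $\Codes$ be the set of integer tuples $\mathbf z$ such that:
\begin{enumerate}[(C1)]
\item $0\leq z_{i}\leq|R_{i}|$ for all $i\in[r]$;
\item $\mathbf z$ sees every index that it marks;
\item if $\mathbf z$ sees $a$ and $b$, and $q\langle\hb_{a},\hb_{b}\rangle$ is a negative constant, then $\mathbf z$ sees every $d$ with $\beta_{d}\in\RR_{>0}\beta_{a}+\RR_{>0}\beta_{b}$.
\end{enumerate}
\end{definition}

For example, let $W=\Sym_{4}$, $J=\{s_{2}\}$ and $c=s_{1}s_{2}s_{3}$. The sorting word is $s_{1}s_{2}s_{3}s_{2}s_{1}$, with times $0,1,2,3,4$. By \eqref{eq:knit}, the independent pairs are $\{1,4\}$, $\{1,5\}$, $\{2,4\}$ and $\{2,5\}$. The rows $\{1,2,3\},\{5\},\{4\}$ give the ten $(1,2,1)$-codes of \cite{FMN}, without their final zero. The rows $\{1,2,3\},\{4,5\}$ give a code of length two.

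\subsection{Properties of the encoding}

We first show that $\to$ describes the Galois graph \cite{TW} of our lattice. Let $P$ be the set of positive vectors that are multiples of a single $\alpha_{t}$ with $t\in J$. By Lemma~\ref{lem:positive}, an edge leading out of $\JW$ has its $q$-root in $P$.

\begin{lemma}\label{lem:next}
Let $a,b\in[N]$.
\begin{enumerate}[\rm (i)]
\item Each lower edge of $(j_{b})_{*}$ is parallel to some $e_{d}$. For some $\kappa>0$, the vector $\kappa\hb_{b}-\hb_{d}$ lies in $P$ or equals $\hb_{d'}$ with $d'>b$.
\item Each upper edge of $m_{a}^{*}$ in $\JW$ is parallel to some $e_{d}$. For some $\kappa>0$, the vector $\kappa\hb_{a}-\hb_{d}$ lies in $-P$ or equals $\hb_{d'}$ with $d'<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The given edge and $(j_{b})_{*}\lessdot j_{b}$ are the $(k-1)$-st and $k$-th edges on a side of a polygon $xW_{\{s,t\}}$ of $W$. We use the notation of \eqref{eq:polygon} and put $\kappa=\kappa_{st}$. Since $j_{b}$ has only one lower edge, the $k$-th edge is inner, and so $\kappa>0$. This edge is pure, so $f(e)$ and $q^{-1}f(e')$ both lie in $\RR q^{\delta}$ for some $\delta$. Hence, whenever the $i$-th edge of this side lies in $\JW$, it is pure with $\hat r=q^{-\delta}\rho_{i}$. In particular, the given edge is parallel to some $e_{d}$, and
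\[
\kappa\hb_{b}-\hb_{d}=q^{-\delta}(\kappa\rho_{k}-\rho_{k-1})=q^{-\delta}\rho_{k+1}.
\]
If the $(k+1)$-st edge leads out of $\JW$, then this vector lies in $P$. Otherwise it is some $\hb_{d'}$, and $b$ lies between $d$ and $d'$. As $j_{b}$ is aligned and $\beta_{d'}\notin\Inv(j_{b})$, we have $d'>b$.

(ii) Now $m_{a}\lessdot m_{a}^{*}$ and the given edge are the $k$-th and $(k+1)$-st edges on a side. If $k>1$, then the same argument gives $\kappa\hb_{a}-\hb_{d}=q^{-\delta}\rho_{k-1}=\hb_{d'}$. Here $d>a$, because the $k$-th edge is aligned and $\beta_{d}\notin\Inv(m_{a}^{*})$. Hence $d'<a$.

If $k=1$, then $e'$ is a second upper edge of $m_{a}$, so it leads out of $\JW$. Thus $r(e')\in P$ and $f(e')=0$. Also $\kappa>0$, since otherwise the given edge would have the same root as $e'$. So the given edge is pure, and $\kappa\hb_{a}-\hb_{d}=q^{-\delta}\rho_{0}=-q^{-\delta-1}r(e')$, where $\delta=\deg f(e)$.
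\end{proof}

\begin{proposition}\label{prop:galois}
We have $a\to b$ if, and only if, $j_{b}\not\leq m_{a}$.
\end{proposition}

\begin{proof}
If $b<a$, then $j_{b}\leq y_{a-1}\leq m_{a}$, so both statements fail. If $a=b$, both hold. Let $a<b$, and write $y=y_{a-1}$ and $s=\sigma_{a}$.

Suppose that $j_{b}\leq m_{a}$. A saturated chain from $y$ to $y\vee j_{b}$ contains an edge $yg\lessdot ygt$ with root $\beta_{b}$. Since $ygt\leq y_{b}$, the element that (W1) attaches to this edge is $j_{b}$, so the edge is parallel to $e_{b}$. Hence $v=T_{y}^{-1}\hb_{b}$ is a power of $q$ times $T_{g}\alpha_{t}$. Since $ygt\leq m_{a}$, we have $\ell(sgt)>\ell(gt)$, and so $T_{s}v$ is positive. On the other hand, $v\in H(a,b)\ha_{p_{a}}+V_{>p_{a}}$. By Lemma~\ref{lem:form}(i), the coefficient of $q^{2}\ha_{p_{a}}$ in $T_{s}v$ is therefore $-H(a,b)$. Thus $H(a,b)=0$.

Now suppose that $j_{b}\not\leq m_{a}$. We prove $H(a,b)>0$ by induction on $\ell(j_{b})-\ell(m_{a})$. We have $(j_{b})_{*}\not\leq m_{a}$ or $j_{b}\not\leq m_{a}^{*}$. Otherwise, the nonempty set $\Inv(j_{b})\setminus\Inv(m_{a})$ would be contained in both $\{\beta_{b}\}$ and $\{\beta_{a}\}$.

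In the first case, (W1) and Lemma~\ref{lem:next}(i) give a lower edge of $(j_{b})_{*}$, parallel to some $e_{d}$, with $j_{d}\not\leq m_{a}$. By induction $a\to d$. Consider the linear form $v\mapsto[T_{y}^{-1}v]_{p_{a}}$. By \eqref{eq:H}, it is positive on $\hb_{d}$ and nonnegative on $\hb_{d'}$ for $d'>b$. By Lemma~\ref{lem:positive}, it is nonnegative on $P$. So Lemma~\ref{lem:next}(i) shows that its value $H(a,b)$ on $\hb_{b}$ is positive.

In the second case, there is an upper edge of $m_{a}^{*}$, parallel to some $e_{d}$, with $j_{b}\not\leq m_{d}$. By induction $d\to b$. The linear form $v\mapsto[-q^{2}T_{y_{b}}^{-1}v]_{p_{b}}$ is positive on $\hb_{d}$, and it is nonnegative on $-P$ and on $\hb_{d'}$ for $d'<a$. By Lemma~\ref{lem:next}(ii), its value $H(a,b)$ on $\hb_{a}$ is positive.
\end{proof}

For an aligned element $x$, let $\Cov(x)$ be the set of all $a$ such that $\beta_{a}$ is a cover root of $x$. The next lemma is an instance of results in \cite{Bar,TW}.

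\begin{lemma}\label{lem:independent}
The map $\Cov$ is a bijection from the aligned elements to the independent subsets of $[N]$. If $a$ and $b$ are independent, then $e_{a}$ and $e_{b}$ are parallel to the first edges of a polygon with top $j_{a}\vee j_{b}$. In particular, $\beta_{a}$ and $\beta_{b}$ are then the extreme positive roots of their plane, and $(\beta_{a},\beta_{b})\leq0$.
\end{lemma}

\begin{proof}
If $e$ is a lower edge of $x$, then $j(e)$ lies below every other lower cover of $x$. For an aligned $x$, this gives $j_{b}\leq m_{a}$ for distinct $a,b\in\Cov(x)$. Moreover, $x$ is the join of these $j_{a}$.

Conversely, let $U$ be independent and $x=\bigvee_{b\in U}j_{b}$. For each lower edge $e=(x'\lessdot x)$ there is $b\in U$ with $j_{b}\not\leq x'$, and then $j(e)\leq j_{b}$. Let $a\in U$. As $x\not\leq m_{a}$, some lower edge $e$ has $j(e)\not\leq m_{a}$. The corresponding $b$ must be $a$, and $(j_{a})_{*}\leq m_{a}$ forces $j(e)=j_{a}$. So $x$ has a lower edge parallel to $e_{a}$ for each $a\in U$. Any further lower cover of $x$ would lie above all these $j_{a}$, which is impossible. For the second claim, take the polygon containing the two lower edges of $j_{a}\vee j_{b}$.
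\end{proof}

\begin{lemma}\label{lem:sees}
Let $x\in\JW$.
\begin{enumerate}[\rm (i)]
\item If $u$ is aligned and $u\not\leq x$, then $j_{d}\leq u$ and $x\leq m_{d}$ for some $d$.
\item We have $a\trianglelefteq b$ if, and only if, $j_{a}\leq j_{b}$.
\item The element $x$ sees $b$ if, and only if, $j_{b}\leq x$.
\item If $x\leq m_{d}$, then $\code(x)$ does not reach $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $j_{d}$ minimal with $j_{d}\leq u$ and $j_{d}\not\leq x$. By Lemma~\ref{lem:next}(i), the element $(j_{d})_{*}$ is aligned, so it lies below $x$ by minimality. Hence $\beta_{d}\notin\Inv(x)$, and $x\leq m_{d}$.

(ii) By Proposition~\ref{prop:galois}, $a\trianglelefteq b$ means that $j_{b}\leq m_{d}$ implies $j_{a}\leq m_{d}$. This holds if $j_{a}\leq j_{b}$, and by (i) it fails otherwise.

(iii) If $j_{b}\leq x$, then $x$ sees $b$ by (ii). Otherwise (i) gives $d\trianglelefteq b$ with $\beta_{d}\notin\Inv(x)$.

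(iv) Every $b\geq d$ in the row of $d$ has $j_{b}\not\leq m_{d}$, so it is not seen by $x$.
\end{proof}

\begin{proposition}\label{prop:order}
For $x,x'\in\JW$, we have $\code(x)\comp\code(x')$ if, and only if, $\proj(x)\leq\proj(x')$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sees}(iii), the map $\code$ preserves order, and $x$ and $\proj(x)$ have the same code. If $\proj(x)\not\leq\proj(x')$, then $\proj(x)\not\leq x'$, so there is $d$ with $j_{d}\leq x$ and $x'\leq m_{d}$. Then $\code(x)$ reaches $d$ and $\code(x')$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The first two assertions follow from Propositions~\ref{prop:congruence} and~\ref{prop:order}. Congruence uniformity passes to quotients. The quotient has $N$ join-irreducible elements, namely the $j_{a}$, and by semidistributivity it has $N$ meet-irreducible elements. It contains the chain $y_{0}<\cdots<y_{N}$, so it is extremal. A semidistributive extremal lattice is trim \cite[Theorem~1.4]{TW}.
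\end{proof}

\subsection{Decoding}

\begin{proposition}\label{prop:image}
The image of $\code$ is $\Codes$.
\end{proposition}

\begin{proof}
Let $\mathbf z=\code(x)$. If $x$ sees $b$, then it sees all $a\trianglelefteq b$, so $\mathbf z$ sees $b$. If $x$ does not see $b$, then neither does $\mathbf z$, by Lemma~\ref{lem:sees}(i) and (iv). So $x$ and $\mathbf z$ see the same indices, and (C1) and (C2) hold.

Let $a,b$ be as in (C3). Then $E(\hb_{a},\hb_{b})=0$ and $E(\hb_{b},\hb_{a})<0$, so $a$ and $b$ are independent. In the polygon of Lemma~\ref{lem:independent}, all edges on the side starting with $\beta_{a}$ are pure by Lemma~\ref{lem:polygon}. Hence $j_{d}\leq j_{a}\vee j_{b}\leq x$ for each root $\beta_{d}$ of this polygon. This is (C3).

Conversely, let $\mathbf z\in\Codes$. Call an edge of $\JW$ \defn{admissible} if it is not pure, or if it is parallel to some $e_{a}$ such that $\mathbf z$ sees $a$. By Lemma~\ref{lem:polygon} and (C3), if both first edges of a polygon in $\JW$ are admissible, then all its edges are.

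Let $Y$ be the set of elements that can be reached from $1$ by going up along admissible edges. Any two reduced words of an element are related by braid moves, so all edges below an element of $Y$ are admissible. Moreover, if two elements of $Y$ cover a common element, then their join is the top of a polygon and lies in $Y$. By the diamond lemma, $Y$ is an interval $[1,x]$.

If $j_{b}\leq x$, then the lower edge of $j_{b}$ is admissible, so $\mathbf z$ sees $b$. If $\mathbf z$ sees $b$, then it sees every $a\trianglelefteq b$. A pure edge below $j_{b}$ is parallel to such an $e_{a}$, and therefore $j_{b}\in Y$. Thus $x$ and $\mathbf z$ see the same indices. Since $\mathbf z$ reaches every index that it sees, (C1) and (C2) give $\code(x)=\mathbf z$.
\end{proof}

Recall that the \defn{order dimension} of a poset is the least $r$ for which it embeds into $(\RR^{r},\comp)$.

\begin{proof}[Proof of Theorem~\ref{thm:code}, general part]
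Propositions~\ref{prop:order} and~\ref{prop:image} give the isomorphism. For optimality (compare \cite{Seg}), let $\psi$ be any embedding of $\Tam(W,J,c)$ into $\RR^{r}$. Put $u_{a}=\proj(m_{a})$. As $j_{a}\not\leq u_{a}$, we may assign to each $a$ a coordinate $i$ with $\psi_{i}(j_{a})>\psi_{i}(u_{a})$. If independent indices $a,b$ received the same $i$, then
\[
\psi_{i}(j_{a})>\psi_{i}(u_{a})\geq\psi_{i}(j_{b})>\psi_{i}(u_{b})\geq\psi_{i}(j_{a}),
\]
which is absurd. So the assignment defines a row system with at most $r$ rows.
\end{proof}

\section{The lattices $\Tam(W,J,c)$ are certain flip posets}\label{sec:flip}

\subsection{Subword complexes}

A \defn{facet} of the subword complex of $Q=c\wo$ and $\omega$ is a set $F$ of positions of $Q$ whose complement is a reduced word for $\omega$ \cite{KM}. The positions in $F$ are \defn{contacts}, and the others are \defn{crossings}. Let $x_{p}\in\JW$ be the product of the crossings before $p$. The \defn{root} of $p$ is $x_{p}\alpha_{\sigma(p)}$.

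We recall some facts from \cite{CLS}. Each $\beta_{a}$ is the root of exactly one crossing. A contact with root $\beta_{a}$ precedes this crossing, and a contact with root $-\beta_{a}$ follows it. In both cases, exchanging the contact with the crossing gives another facet, and all adjacent facets arise in this way. This \defn{flip} negates the root of the exchanged contact, applies the reflection in $\beta_{a}$ to the roots strictly between the two positions, and fixes the roots outside. It is \defn{increasing} if the root of the contact was $+\beta_{a}$. The \defn{increasing flip poset} is the reflexive and transitive closure of the increasing flips.

Let $U(F)$, respectively $D(F)$, be the set of all $a$ such that $\beta_{a}$, respectively $-\beta_{a}$, is the root of a contact of $F$.

\begin{lemma}\label{lem:contact}
If $p$ is a contact, then the value of $\sigma(p)$ at $x_{p}$ lies in $\RR q^{\tau(p)}$. If moreover $p$ has root $\pm\beta_{a}$, then the edge between $x_{p}$ and $x_{p}\sigma(p)$ is parallel to $e_{a}$, and $T_{x_{p}}\ha_{p}=\pm\hb_{a}$.
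\end{lemma}

\begin{proof}
Read $Q$ and follow the values at the product of the crossings read so far. We claim that all exponents in the value of $s$ lie between $\mathrm{clock}(s)-2$ and $\mathrm{clock}(s)$. By \eqref{eq:clock} and \eqref{eq:game}, each of the two bounds holds for all $s$ before a crossing if, and only if, it holds for all $s$ after it. A contact only advances a clock. So the upper bound, which holds at the start, propagates forwards. The lower bound holds at the end by Lemma~\ref{lem:sorting}, and it propagates backwards.

The upper bound just before a contact $p$ and the lower bound just after it both equal $\tau(p)$. This proves the first claim. The second follows from Proposition~\ref{prop:pure} and Lemma~\ref{lem:shard}, using $T_{x}\alpha_{s}=-q^{2}T_{xs}\alpha_{s}$ when $xs<x$.
\end{proof}

\begin{lemma}\label{lem:facet}
For each $a$, at most one contact of a facet $F$ has root $\pm\beta_{a}$. The sets $U(F)$ and $D(F)$ are independent, and $U(F)$ determines $F$.
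\end{lemma}

\begin{proof}
Let $p<p'$ be contacts with letters $s,t$ and roots $\pm\beta_{a},\pm\beta_{b}$. Let $g$ be the product of the crossings between them. By Lemma~\ref{lem:form}, the vector $v=T_{g}\ha_{p'}$ lies in $V_{>p}$, and $E(\ha_{p},v)=0$. By Lemma~\ref{lem:contact}, this means $E(\hb_{a},\hb_{b})=0$. So $a\neq b$ and $a\not\to b$.

Suppose that the two signs agree. We show that $b\not\to a$. If the crossing with root $\beta_{a}$ lies between $p$ and $p'$, then the signs are positive and $j_{a}\leq x_{p}s\leq x_{p'}\leq m_{b}$. If the crossing with root $\beta_{b}$ lies between them, then the signs are negative and $j_{a}\leq x_{p}\leq x_{p'}t\leq m_{b}$. In both cases Proposition~\ref{prop:galois} applies. Otherwise $\ell(sg)>\ell(g)$ and $\ell(gt)>\ell(g)$. As $a\neq b$, we have $g\alpha_{t}\neq\alpha_{s}$, so that $sg\lessdot sgt$ is an edge. Hence $T_{s}v$ is positive, and Lemma~\ref{lem:form}(iii) gives
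\[
E(\hb_{b},\hb_{a})=E(v,\ha_{p})=-[T_{s}v]_{p}\leq0.
\]

Finally, we recover $F$ from left to right. A position whose root is not in $\Inv(\omega)$ is a contact. A position with root $\beta_{a}$ is a contact exactly when $a\in U(F)$ and no earlier position has root $\beta_{a}$.
\end{proof}

\subsection{From elements to facets}

For each $x\in[1,\omega]$ there is a unique facet $F(x)$ all of whose contacts have their roots in $x\Phi^{+}$. This holds for any nonempty subword complex \cite{BCCP}; see also \cite{JS}.

Let $x\lessdot xs$ be an edge of $\JW$ with root $\beta_{a}$. The set $xs\Phi^{+}$ arises from $x\Phi^{+}$ by negating $\beta_{a}$, and the reflection in $\beta_{a}$ permutes the other roots of $x\Phi^{+}$. Hence $F(xs)=F(x)$ if $a\notin U(F(x))$. Otherwise $F(xs)$ is obtained from $F(x)$ by the increasing flip of the contact with root $\beta_{a}$, and we call the edge \defn{flipping}.

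\begin{lemma}\label{lem:flipping}
Every pure edge is flipping.
\end{lemma}

\begin{proof}
We first show that being flipping depends only on the parallel class. Consider a polygon in $\JW$, and let $\Pi$ be the plane of its roots. The number of contacts of $F(x)$ with root in $\Pi$ is the same for all $x$ in the polygon. If it is zero, then no edge is flipping. If it is one, then the root of this contact is constant up to sign, and exactly the two edges with this root are flipping. Suppose that it is at least two. These roots are positive at the bottom of the polygon and negative at its top. By Lemmas~\ref{lem:facet} and~\ref{lem:independent}, in both places they are, up to sign, the two extreme roots of $\Pi$. So all four outer edges are flipping.

It remains to treat the edges $e_{a}$. Let $p^{+}$ be the next occurrence of the letter $\sigma(p)$ after $p$. By Lemma~\ref{lem:sorting}, for $0\leq i\leq N$ there is a facet $F_{i}$ with crossings
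\[
p_{1},\ldots,p_{i},\;p_{i+1}^{+},\ldots,p_{N}^{+}.
\]
Let $p$ be its crossing with root $\beta_{a}$. If $a\in D(F_{i})$, then a flip turns $p$ into a contact with $x_{p}=y_{a-1}$. The value of $\sigma_{a}$ there is $f(e_{a})$, so Lemma~\ref{lem:contact} gives $\tau(p)=\tau(p_{a})$, that is, $a\leq i$. If $a\in U(F_{i})$, then a flip turns $p$ into a contact with $x_{p}=y_{a}$. The value there is $-q^{2}f(e_{a})$, so $\tau(p)=\tau(p_{a})+2$, that is, $a>i$. All other contacts have their roots in $\Phi_{J}\cap\Phi^{+}\subseteq y_{i}\Phi^{+}$. Therefore $F(y_{i})=F_{i}$. These facets are distinct, so every $e_{a}$ is flipping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
A fiber of $x\mapsto F(x)$ is the set of chambers in an intersection of half-spaces, so it is connected by edges. By Lemma~\ref{lem:flipping}, it lies in a single congruence class. Thus distinct aligned elements have distinct facets. By Lemmas~\ref{lem:facet} and~\ref{lem:independent}, there are at most as many facets as aligned elements. It follows that $x\mapsto F(x)$ is a bijection from the aligned elements to the facets, that $F(x)=F(\proj(x))$ for all $x\in\JW$, and that $U$ is a bijection from the facets to the independent sets.

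This bijection preserves order, since each edge either fixes the facet or performs an increasing flip. For an aligned $x$, Lemma~\ref{lem:flipping} gives $\Cov(x)\subseteq D(F(x))$. Counting the increasing flips in two ways, we find
\[
\sum_{F}|D(F)|=\sum_{F}|U(F)|=\sum_{x\text{ aligned}}|\Cov(x)|.
\]
Hence $\Cov(x)=D(F(x))$. So every increasing flip that ends at $F(x)$ starts at $F(\proj(x'))$ for some $x'\lessdot x$. Thus the inverse bijection preserves order, too.
\end{proof}

\section{The classical and the coincidental types}\label{sec:types}

\subsection{The symmetric group}

Let $W=\Sym_{n}$ and $s_{l}=(l,l+1)$. We write $(i,k)$ for the root $\eps_{i}-\eps_{k}$ with $i<k$, and $w=x^{-1}$. Then $(i,k)\in\Inv(x)$ means $w_{i}>w_{k}$. The \defn{regions} are the orbits of $W_{J}$ on $[n]$, and their sizes form the composition $\alpha$. We have $x\in\JW$ exactly when $w$ increases on each region. For a region $B$ other than the first and the last, let $\lambda(B)$ be the number of $l\in B$ such that $s_{l-1}$ precedes $s_{l}$ in $c$.

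\begin{proposition}\label{prop:typeA}
Let $x\in\JW$, and let $i<k$ with $w_{i}=w_{k}+1$. The lower edge of $x$ with root $(i,k)$ is aligned if, and only if, each region $B$ strictly between $i$ and $k$ has exactly $\lambda(B)$ positions $u$ with $w_{u}<w_{i}$.
\end{proposition}

\begin{proof}
The $q$-root of this edge is $\sum_{i\leq l<k}q^{d_{l}}\alpha_{s_{l}}$, where
\[
d_{l}=\bigl|\{u\leq l\mid w_{u}>w_{i}\}\bigr|+\bigl|\{u>l\mid w_{u}<w_{k}\}\bigr|.
\]
Indeed, this formula holds for the edges $1\lessdot s_{l}$, and it satisfies \eqref{eq:polygon} in every square and hexagon. The weight is therefore the sum of $q^{h(s_{l})+d_{l}}$ over all $i\leq l<k$ with $s_{l}\notin J$. Two consecutive such $l$ enclose a region $B$ strictly between $i$ and $k$. The corresponding exponents differ by
\[
\bigl(2\lambda(B)-|B|\bigr)+\bigl(|B|-2\,|\{u\in B\mid w_{u}<w_{i}\}|\bigr).
\]
Now apply Proposition~\ref{prop:pure}.
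\end{proof}

Given $(i,k)\in\Inv(\omega)$, call a position in $\{i,\ldots,k\}$ \defn{low} if it lies in the region of $k$ or is among the first $\lambda(B)$ positions of a region $B$ strictly between $i$ and $k$. Call it \defn{high} otherwise. By Proposition~\ref{prop:typeA}, the inversions of the element $j_{a}$ with $\beta_{a}=(i,k)$ are the pairs $(u,l)$ with $u<l$, $u$ high and $l$ low.

\begin{remark}\label{rem:fmn}
Let $c=s_{1}\cdots s_{n-1}$, so that $\lambda(B)=|B|$. Then $x$ sees $(i,k)$ exactly when $w_{i}$ exceeds all entries after the region of $i$, up to position $k$. With one row for each $i$, the map $\code$ is thus the $\alpha$-code of \cite{FMN}, without the zeros in the last region. Condition (C2) says that the code increases weakly on each region. Condition (C3) applies to the pairs $(i,l),(l,k)$ in which $l$ is the last position of its region. These are the conditions of \cite[Definition~3.1]{FMN}.
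\end{remark}

The \defn{parabolic root poset} is the order filter of the root poset generated by the $\alpha_{s}$ with $s\notin J$. Its order ideals are the \defn{parabolic nonnesting partitions} \cite{MW}. We count them through the antichains.

\begin{proposition}\label{prop:arcs}
For $W=\Sym_{n}$, there is a bijection from the aligned elements to the antichains of the parabolic root poset. It sends $x$ to the antichain that has the same set $O$ of first coordinates, and the same set $C$ of second coordinates, as the cover roots of $x$.
\end{proposition}

\begin{proof}
An antichain matches $O$ with $C$ in increasing order. So antichains correspond to the pairs $(O,C)$ with $|O|=|C|$ such that, for each region $B$,
\begin{equation}\label{eq:ballot}
\bigl|\{k\in C\mid k\leq\max B\}\bigr|\leq\bigl|\{i\in O\mid i<\min B\}\bigr|.
\end{equation}

Place the points $1,\ldots,n$ on a horizontal line. For each cover root $(i,k)$ of $x$, draw an arc from $i$ to $k$ that passes above the intermediate points $u$ with $w_{u}<w_{i}$ and below the others. By \cite{RArc}, this is a bijection from $\Sym_{n}$ to the sets of noncrossing arcs with distinct left endpoints and distinct right endpoints. By Proposition~\ref{prop:typeA} and (W1), the aligned elements correspond to the diagrams in which every arc joins different regions and passes above its low points and below its high points.

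Build such a diagram region by region. An arc ending in $B$ passes above the earlier points of $B$, and an arc starting in $B$ passes below the later ones, so these two kinds never conflict. To avoid crossings, the arcs entering $B$ must come in the following order from bottom to top: those ending at the first $\lambda(B)$ points, sorted by endpoint; those traversing $B$; and those ending at the other points, sorted by endpoint. The same rule, with starting points, gives the order of the arcs leaving $B$. (No arc traverses the first or last region.) These orders can be drawn without crossings. Hence, given $(O,C)$, there is exactly one way to continue the diagram through $B$, provided that at least $|C\cap B|$ arcs enter it. This proviso is \eqref{eq:ballot}.
\end{proof}

\subsection{Short codes}

\begin{proof}[End of the proof of Theorem~\ref{thm:code}]
In the usual coordinates, group the positive roots as follows, with one group for each $k$:
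\begin{align*}
A_{n-1}&:\quad\{\eps_{k}-\eps_{i}\mid i>k\},\\
B_{n}&:\quad\{\eps_{k}\}\cup\{\eps_{k}\pm\eps_{i}\mid i<k\},\\
D_{n}&:\quad\{\eps_{k}-\eps_{i}\mid i<k\}\cup\{\eps_{k}+\eps_{i}\mid i>k\}.
\end{align*}
Two roots of one group have positive inner product, except for $\eps_{k}\pm\eps_{i}$ in type $B$, and these are not the extreme roots of their plane. By Lemma~\ref{lem:independent}, the groups restrict to a row system with at most $|S|$ rows. (The resulting bound on the dimension also follows from \cite{RDim}.)

In $\Sym_{n}$, let $B$ be a region of the largest size $M$. Group the roots $(i,k)\in\Inv(\omega)$ with $i<\min B$ according to $i$. The remaining ones have $k>\max B$; group them according to $k$. For the same reason as before, this is a row system, and it has $n-M$ rows. On the other hand, the roots $(i,i+M)$ form an antichain of size $n-M$. By Proposition~\ref{prop:arcs} there is an independent set of this size, so no row system has fewer rows.
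\end{proof}

\subsection{Enumeration}

A \defn{parabolic noncrossing partition} is the product of the reflections in the cover roots of an aligned element, taken in the order given by the sorting word \cite{MW}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The cover roots of an element are linearly independent, so their span is the orthogonal complement of the fixed space of this product. They are the extreme positive roots in their span, and they determine the aligned element by Lemma~\ref{lem:independent}. Together with Theorem~\ref{thm:flip}, this proves the first assertion. The second is trivial for $J=S$, and for $J=\emptyset$ both sides are known to be the $W$-Catalan number \cite{Arm}.

\emph{Type $A$.} This is Proposition~\ref{prop:arcs}.

\emph{Type $B$.} The group $B_{n}$ is the subgroup of $\Sym_{2n}$ fixed by the diagram involution $\iota$, with generators $s_{n}$ and $s_{n-i}s_{n+i}$. A word in these generators is reduced exactly when its expansion is, and $J$, $c$, $\omega$ and $Q$ expand to the corresponding data for $\Sym_{2n}$. So the facets for $B_{n}$ are the $\iota$-invariant facets for $\Sym_{2n}$. The map $x\mapsto F(x)$ and the bijection of Proposition~\ref{prop:arcs} commute with $\iota$. Hence these facets correspond to the $\iota$-invariant antichains. Since the root poset of type $B_{n}$ is the quotient of that of type $A_{2n-1}$ by $\iota$, these are the antichains of the parabolic root poset of type $B_{n}$.

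\emph{Type $I_{2}(m)$.} Here and for $H_{3}$, the root poset is that of Armstrong \cite{Arm}. If $|J|=1$, then $\JW$ is a chain of $m$ aligned elements, and the parabolic root poset is a chain of $m-1$ elements.

\emph{Type $H_{3}$.} Let $m_{s_{1}s_{2}}=5$ and $m_{s_{2}s_{3}}=3$. Moving an initial letter of $c$ that lies in $J$ to the end does not change the sorting word of $\omega$. Reversing $c$ does not change the number of facets, because $Q=c^{6}$ and $\omega=\omega^{-1}$. So it suffices to treat one Coxeter element if $J$ contains $s_{1}$ or $s_{3}$, and the two elements $s_{3}s_{2}s_{1}$ and $s_{2}s_{1}s_{3}$ if $J=\{s_{2}\}$. In these seven cases, \eqref{eq:knit} gives no independent triples, and the following numbers.
\[
\begin{array}{l|cccccc}
J&\{s_{1}\}&\{s_{2}\}&\{s_{3}\}&\{s_{1},s_{2}\}&\{s_{1},s_{3}\}&\{s_{2},s_{3}\}\\ \hline
N&14&14&14&10&13&12\\
\text{independent pairs}&12&13&10&1&8&5\\
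\text{aligned elements}&27&28&25&12&22&18
\end{array}
\]
The first two lines are also the numbers of antichains of sizes one and two in the respective parabolic root posets, which have no larger antichains.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} D.~Armstrong, \emph{Generalized noncrossing partitions and combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. \textbf{202} (2009).

\bibitem{Bar} E.~Barnard, \emph{The canonical join complex}, Electron. J. Combin. \textbf{26} (2019).

\bibitem{BCCP} N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud, \emph{Lattices of acyclic pipe dreams}, arXiv:2303.11025.

\bibitem{BC} J.~Berggren and C.~Chenevi\`ere, \emph{Extended abstract: Canonical join complex and cubical coordinates for all framing lattices}, arXiv:2605.15319.

\bibitem{BW} A.~Bj\"orner and M.~Wachs, \emph{Shellable nonpure complexes and posets II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

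\bibitem{CLM} N.~Caspard, C.~Le Conte de Poly-Barbut and M.~Morvan, \emph{Cayley lattices of finite Coxeter groups are bounded}, Adv. in Appl. Math. \textbf{33} (2004), 71--94.

\bibitem{CFM} C.~Ceballos, W.~Fang and H.~M\"uhle, \emph{The Steep-Bounce zeta map in Parabolic Cataland}, J. Combin. Theory Ser. A \textbf{172} (2020).

\bibitem{CLS} C.~Ceballos, J.-P.~Labb\'e and C.~Stump, \emph{Subword complexes, cluster complexes, and generalized multi-associahedra}, J. Algebraic Combin. \textbf{39} (2014), 17--51.

\bibitem{CPS} C.~Ceballos, A.~Padrol and C.~Sarmiento, \emph{The $\nu$-Tamari lattice via $\nu$-trees, $\nu$-bracket vectors, and subword complexes}, Electron. J. Combin. \textbf{27} (2020).

\bibitem{CIK} C.~W.~Curtis, N.~Iwahori and R.~Kilmoyer, \emph{Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs}, Publ. Math. IH\'ES \textbf{40} (1971), 81--116.

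\bibitem{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas, \emph{Lattice theory of torsion classes: Beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 542--612.

\bibitem{FMN} W.~Fang, H.~M\"uhle and J.-C.~Novelli, \emph{A consecutive Lehmer code for parabolic quotients of the symmetric group}, Electron. J. Combin. \textbf{28} (2021), P3.53.

\bibitem{FMNB} W.~Fang, H.~M\"uhle and J.-C.~Novelli, \emph{Parabolic Tamari lattices in linear type $B$}, arXiv:2112.13400.

\bibitem{JS} D.~Jahn and C.~Stump, \emph{Bruhat intervals, subword complexes and brick polyhedra for finite Coxeter groups}, Math. Z. \textbf{304} (2023).

\bibitem{KM} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

\bibitem{MW} H.~M\"uhle and N.~Williams, \emph{Tamari lattices for parabolic quotients of the symmetric group}, Electron. J. Combin. \textbf{26} (2019), P4.34.

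\bibitem{RDim} N.~Reading, \emph{The order dimension of the poset of regions in a hyperplane arrangement}, J. Combin. Theory Ser. A \textbf{104} (2003), 265--285.

\bibitem{RCamb} N.~Reading, \emph{Cambrian lattices}, Adv. Math. \textbf{205} (2006), 313--353.

\bibitem{RSort} N.~Reading, \emph{Sortable elements and Cambrian lattices}, Algebra Universalis \textbf{56} (2007), 411--437.

\bibitem{RArc} N.~Reading, \emph{Noncrossing arc diagrams and canonical join representations}, SIAM J. Discrete Math. \textbf{29} (2015), 736--750.

\bibitem{RReg} N.~Reading, \emph{Lattice theory of the poset of regions} and \emph{Finite Coxeter groups and the weak order}, Chapters 9 and 10 in: Lattice Theory: Special Topics and Applications, Vol.~2, Birkh\"auser, 2016.

\bibitem{Seg} A.~Segovia, \emph{Extremality in semidistributive lattices}, arXiv:2511.18540.

\bibitem{Spe} D.~E.~Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

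\bibitem{TW} H.~Thomas and N.~Williams, \emph{Rowmotion in slow motion}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1149--1178.

\end{thebibliography}

\end{document}
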